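\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}

\begin{document}

\title[The spectrum of a Toeplitz-like operator: a short proof]{A Toeplitz-like operator with rational symbol having poles on the unit circle: a short route to the spectrum}
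\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B35, 47A53; Secondary 47A10}
\keywords{unbounded Toeplitz operator, spectrum, essential spectrum, B\'ezout identity}

\begin{abstract}
Groenewald, ter Horst, Jaftha and Ran determined the essential, point, residual and continuous spectrum of a Toeplitz-like operator on $H^p$ whose rational symbol may have poles on the unit circle. We give a short, self-contained proof of their results, including the underlying Fredholm theorem. The graph, the domain and the range of the operator are all read off from inverse images under one bounded, right invertible map. No Wiener--Hopf type factorization of the operator is needed, and all symbols are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Toeplitz-like operators that Groenewald, ter Horst, Jaftha and Ran introduced in \cite{GtHJR1} and whose spectrum they described in \cite{GtHJR2}. Our aim is to derive that description directly from the definition, without using any result from either paper.

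We first fix the notation. Let $\BD$ be the open unit disc, $\BT$ the unit circle and $1<p<\infty$. The Hardy space $H^p$ is viewed as a subspace of $L^p=L^p(\BT)$, and $\BP:L^p\to H^p$ is the Riesz projection. By $\Rat$ we mean the rational functions, and by $\Rat_0(\BT)$ those that vanish at infinity and have no poles off $\BT$. The polynomials are denoted by $\cP$ and those of degree at most $j$ by $\cP_j$, with $\cP_j=\{0\}$ for $j<0$. Zeroes, roots and poles are always counted with multiplicity. The operator $T_\om\,(H^p\to H^p)$ with symbol $\om\in\Rat$ is given by
\begin{equation}\label{Toeplitz}
\begin{gathered}
\Dom(T_\om)=\{g\in H^p\mid \om g=f+\rho \text{ for some } f\in L^p,\ \rho\in\Rat_0(\BT)\},\\
T_\om g=\BP f.
\end{gathered}
\end{equation}
A rational function lies in $L^p$ exactly when it has no poles on $\BT$, and in $H^p$ exactly when it has no poles in $\overline{\BD}$. In particular $L^p\cap\Rat_0(\BT)=\{0\}$, so $f$ in \eqref{Toeplitz} is unique. It is also clear from \eqref{Toeplitz} that $\la I-T_\om=T_{\la-\om}$ for $\la\in\BC$.

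\medskip
\paragraph{\bf Main results}
A closed operator is Fredholm if its kernel has finite dimension and its range has finite codimension. Its index is the first number minus the second. The essential spectrum $\si_{\rm ess}(T_\om)$ consists of the $\la$ for which $\la I-T_\om$ is not Fredholm. We divide $\BC$ into the resolvent set $\rho(T_\om)$, where $\la I-T_\om$ is bijective with bounded inverse, the point spectrum $\si_{\rm p}(T_\om)$, where it is not injective, the residual spectrum $\si_{\rm r}(T_\om)$, where it is injective with non-dense range, and the continuous spectrum $\si_{\rm c}(T_\om)$, which is the rest.

The following are Theorems 1.1 and 1.2 of \cite{GtHJR2}.

\begin{theorem}\label{T:main1}
For $\om\in\Rat$ we have
\[
\si_{\rm ess}(T_\om)=\om(\BT):=\{\om(z)\mid z\in\BT,\ z\text{ not a pole of }\om\},
\]
and this set is an algebraic curve. On each connected component of $\BC\setminus\om(\BT)$ the index of $T_{\la-\om}$ is constant. A point $\la\notin\om(\BT)$ belongs to $\si_{\rm p}(T_\om)$, $\si_{\rm r}(T_\om)$ or $\rho(T_\om)$ according as this index is positive, negative or zero.
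\end{theorem}

\begin{theorem}\label{T:main2}
Let $\om=s/q$ with $s,q\in\cP$ co-prime. Denote by $k_q$ the number of roots of $q$ in $\overline{\BD}$, and by $k_\la^-$ and $k_\la^0$ the numbers of roots of $\la q-s$ in $\BD$ and on $\BT$. Equivalently, $\la-\om$ has $k_q$ poles in $\overline{\BD}$, $k_\la^-$ zeroes in $\BD$ and $k_\la^0$ zeroes on $\BT$. Then
\begin{align*}
\rho(T_\om)&=\{\la\in\BC\mid k_\la^0=0,\ k_q=k_\la^-\},\\
\si_{\rm p}(T_\om)&=\{\la\in\BC\mid k_q>k_\la^-+k_\la^0\},\\
\si_{\rm r}(T_\om)&=\{\la\in\BC\mid k_q<k_\la^-\},\\
\si_{\rm c}(T_\om)&=\{\la\in\BC\mid k_\la^0>0,\ k_\la^-\le k_q\le k_\la^-+k_\la^0\},\\
\si_{\rm ess}(T_\om)&=\{\la\in\BC\mid k_\la^0>0\}=\om(\BT).
\end{align*}
\end{theorem}

The words ``algebraic curve'' have the same meaning as in the proof in \cite{GtHJR2}: the set $\om(\BT)$ is the projection to the $\la$-plane of a curve defined by real polynomial equations. We also show that it is contained in a real algebraic plane curve. It need not be all of such a curve; see Example \ref{E:halflines}.

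If $\om$ is a constant $\gamma$, then $T_\om=\gamma I$ and everything is evident. In that case the curve is a point, and the root counts in Theorem \ref{T:main2} are undefined at $\la=\gamma$, which is an eigenvalue of infinite multiplicity. In the proofs of the two theorems we therefore take $\om$ non-constant.

\medskip
\paragraph{\bf Discussion of the literature}
The original proof is spread over \cite[Sections 2--5]{GtHJR1} and \cite[Sections 2 and 3]{GtHJR2}. It first treats symbols with all poles on $\BT$, for which the domain, the range and a complement of the closure of the range are computed explicitly, once without and once with zeroes on $\BT$. General symbols are then reached through a Wiener--Hopf type factorization $T_\om=T_{\om_-}T_{z^\kappa\om_0}T_{\om_+}$, with separate arguments for $\kappa\ge0$ and $\kappa<0$.

We know of no other proof of the full statements. The formula for the adjoint in \cite{GtHJR3} yields the codimension of the closure of the range, but it relies on the same domain formula and factorization. For matrix symbols, the essential spectrum and the resolvent set are found in \cite{GtHJR4}, using earlier work on factorization and Riccati equations. Castrigiano \cite{C2} obtains analogous formulas for the restriction of $T_\om$ to $\{g\in H^2\mid\om g\in L^2\}$, by transferring his results on Wiener--Hopf operators \cite{C1}. For that smaller operator the poles on $\BT$ are not counted.

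Several of our ingredients have precedents. Lemma \ref{L:graph} extends \cite[Lemma 2.3]{GtHJR1}, which covers symbols with all poles on $\BT$, by much the same argument. Lemma \ref{L:count} collects elementary facts, versions of which appear in \cite[Section 3 and Lemma 4.1]{GtHJR1} and \cite[Lemma 2.3]{GtHJR2}. B\'ezout's identity is used in both papers. Describing the graph of an unbounded operator through a co-prime pair of bounded functions is familiar from systems theory \cite{V} and from Sarason \cite{S}.

The simplification comes from two steps. We put the poles in $\BD$ and the poles on $\BT$ into a single denominator $b$, so that $\om=a/b$. This makes the factorization of $T_\om$ unnecessary. We then use the right invertibility of $(g,h)\mapsto ag-bh$ to carry closures and codimensions over to the space $aH^p+\cP_{\deg(b)-1}$. This makes it unnecessary to compute the domain, the range or a complement. Only basic properties of $H^p$ functions are assumed, for which see \cite{D}.

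\medskip
\paragraph{\bf Overview}
Three sections follow this introduction. Section \ref{S:Operator} determines the size of the kernel and of the range of $T_\om$, whether or not $T_\om$ is Fredholm. Theorems \ref{T:main1} and \ref{T:main2} are read off from this in Section \ref{S:Spectrum}. Section \ref{S:Example} contains an example.

\section{The kernel and the range of $T_\om$}\label{S:Operator}

Everything we need to know about the operator is contained in the next theorem.

\begin{theorem}\label{T:operator}
Let $0\neq\om\in\Rat$ have $k$ poles in $\overline{\BD}$, $m$ zeroes in $\BD$ and $n$ zeroes on $\BT$. Then $T_\om$ is closed and densely defined, and
\begin{itemize}
\item[(i)] $\dim\Ker(T_\om)=\max\{k-m-n,0\}$;
\item[(ii)] $\codim\overline{\Ran(T_\om)}=\max\{m-k,0\}$;
\item[(iii)] $\Ran(T_\om)$ is closed if $n=0$, and has infinite codimension if $n>0$.
\end{itemize}
\end{theorem}

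Write $\om=s/q$ with $s,q\in\cP$ co-prime. Split $q=bq_+$, where the polynomial $b$ has all its roots in $\overline{\BD}$ and the polynomial $q_+$ has none there, and put $a=s/q_+$. Then
\[
\om=a/b,\qquad \deg(b)=k,
\]
and in $\overline{\BD}$ the function $a$ has no poles and the same zeroes as $\om$. The proof of Theorem \ref{T:operator} uses two lemmas. The first restates the definition of $T_\om$.

\begin{lemma}\label{L:graph}
A pair $(g,h)\in H^p\times H^p$ lies in the graph of $T_\om$ if and only if $ag-bh\in\cP_{k-1}$.
\end{lemma}

\begin{proof}[\bf Proof]
By \eqref{Toeplitz}, the pair lies in the graph if and only if
\begin{equation}\label{split}
\om g-h=f_-+\rho\quad\text{with}\quad f_-\in L^p,\quad \BP f_-=0,\quad \rho\in\Rat_0(\BT).
\end{equation}
If \eqref{split} holds, then $ag-bh=bf_-+b\rho$, so $b\rho\in L^p$. Thus the rational function $b\rho$ has no poles on $\BT$, and hence none in $\BC$. As $\rho$ vanishes at infinity, $b\rho\in\cP_{k-1}$. It follows that both $b\rho$ and $bf_-$ have vanishing Fourier coefficients at all indices $\ge k$. Their sum $ag-bh$ is in $H^p$, so it is in $\cP_{k-1}$.

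Conversely, let $ag-bh=r\in\cP_{k-1}$. Then $\om g-h=r/b$ is a linear combination of partial fractions $(z-\alpha)^{-j}$ with $|\alpha|\le1$ and $j\ge1$. Those with $|\alpha|=1$ are in $\Rat_0(\BT)$. Those with $|\alpha|<1$ are in $L^p$ and are annihilated by $\BP$. This gives \eqref{split}.
\end{proof}

The second lemma does not involve $T_\om$.

\begin{lemma}\label{L:count}
Let $0\ne c\in\Rat$ have no poles in $\overline{\BD}$, $m$ zeroes in $\BD$ and $n$ zeroes on $\BT$. For an integer $k\ge0$ put $M=cH^p+\cP_{k-1}$. Then
\begin{itemize}
\item[(i)] $\dim(cH^p\cap\cP_{k-1})=\max\{k-m-n,0\}$;
\item[(ii)] $\codim\overline{M}=\max\{m-k,0\}$;
\item[(iii)] $M$ is closed if $n=0$, and has infinite codimension if $n>0$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
A rational factor without zeroes or poles in $\overline{\BD}$ does not affect $cH^p$. So we may assume $c=c_-c_0$, where $c_-$ is a polynomial of degree $m$ with all roots in $\BD$, and $c_0=\prod_{j=1}^n(z-\zeta_j)$ with $\zeta_j\in\BT$.

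(i) For $r\in\cP$, the quotient $r/c$ is in $H^p$ exactly when it has no poles in $\overline{\BD}$, that is, when $c$ divides $r$. Hence $cH^p\cap\cP_{k-1}=c\,\cP_{k-m-n-1}$.

(ii) If $f\in H^p$ and $\alpha\in\BD$, then $(f-f(\alpha))/(z-\alpha)\in H^p$. Applying this to the roots of $c_-$ in turn gives $H^p=c_-H^p+\cP_{m-1}$, and the sum is direct by (i) for $c_-$. Therefore
\[
N:=c_-H^p+\cP_{k-1}\supset M
\]
has codimension $\max\{m-k,0\}$. Since $|c_-|$ is bounded away from zero on $\BT$, the space $c_-H^p$ is closed, and so is its finite dimensional extension $N$.

To see that $\overline{M}=N$, put $d_t=\prod_{j=1}^n(z-t\zeta_j)$ for $t>1$. On $\BT$ we have $|z-t\zeta_j|^2=(t-1)^2+t|z-\zeta_j|^2$, so $|c_0/d_t|\le1$. Also $c_0/d_t\to1$ almost everywhere as $t\downarrow1$. For $f\in H^p$ the functions $cf/d_t$ lie in $cH^p$, and by dominated convergence they tend to $c_-f$ in norm. Thus $M$ is dense in $N$.

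(iii) If $n=0$, then $M=N$ is closed. Otherwise $c$ has a zero $\zeta\in\BT$. Consider the $H^p$ functions $(1-z/\zeta)^{-\tau}$, $0<\tau<1/p$. Any nontrivial linear combination $f$ of them satisfies $|f(z)|\to\infty$ as $z\to\zeta$, because the term with the largest $\tau$ dominates. So for every $r\in\cP$ we have $|(f-r)/c|\ge|z-\zeta|^{-1}$ near $\zeta$, whence $(f-r)/c\notin L^p$. Thus $f\notin M$, and these infinitely many functions are linearly independent modulo $M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:operator}]
Choose $u,v\in\cP$ with $su-qv=1$, and define bounded operators
\begin{align*}
\Phi&:H^p\times H^p\to H^p, & \Phi(g,h)&=ag-bh,\\
\Psi&:H^p\to H^p\times H^p, & \Psi f&=(q_+uf,\,q_+vf).
\end{align*}
Then $\Phi\Psi=I$. Consequently, every linear subspace $M\subset H^p$ satisfies
\begin{equation}\label{transfer}
\codim\Phi^{-1}(M)=\codim M,\qquad \overline{\Phi^{-1}(M)}=\Phi^{-1}(\overline{M}).
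\end{equation}
The first identity holds because $\Phi$ is onto. In the second, the inclusion $\subset$ holds by continuity. For the other inclusion, if $f_j\in M$ and $f_j\to\Phi x$, then the vectors $x+\Psi(f_j-\Phi x)$ lie in $\Phi^{-1}(M)$ and tend to $x$.

By Lemma \ref{L:graph}, a function $g\in H^p$ is in $\Dom(T_\om)$ exactly when $ag\in bH^p+\cP_{k-1}$, and $h\in H^p$ is in $\Ran(T_\om)$ exactly when $bh\in aH^p+\cP_{k-1}$. Together with the lemma itself, this says that
\begin{align}
\Graph(T_\om)&=\Phi^{-1}(\cP_{k-1}),\label{graph}\\
\Dom(T_\om)\times H^p&=\Phi^{-1}(bH^p+\cP_{k-1}),\label{dom}\\
H^p\times\Ran(T_\om)&=\Phi^{-1}(aH^p+\cP_{k-1}).\label{ran}
\end{align}
By \eqref{graph}, $T_\om$ is closed. As $b$ has at most $k$ roots in $\BD$, Lemma \ref{L:count}(ii) shows that $bH^p+\cP_{k-1}$ is dense. Hence $\Dom(T_\om)$ is dense, by \eqref{dom} and \eqref{transfer}.

Now put $M=aH^p+\cP_{k-1}$. By \eqref{graph}, multiplication by $a$ maps $\Ker(T_\om)$ bijectively onto $aH^p\cap\cP_{k-1}$. By \eqref{ran} and \eqref{transfer},
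\[
\codim\Ran(T_\om)=\codim M,\qquad \codim\overline{\Ran(T_\om)}=\codim\overline{M},
\]
and $\Ran(T_\om)$ is closed if $M$ is. So (i)--(iii) are the three parts of Lemma \ref{L:count} with $c=a$.
\end{proof}

\section{The spectrum of $T_\om$}\label{S:Spectrum}

Let $\om=s/q$ be non-constant, with $s,q\in\cP$ co-prime, and let $\la\in\BC$. The numerator of $\la-\om=(\la q-s)/q$ is nonzero and co-prime to $q$. Hence the two descriptions of $k_q$, $k_\la^-$ and $k_\la^0$ in Theorem \ref{T:main2} agree. Theorem \ref{T:operator}, applied to $\la I-T_\om=T_{\la-\om}$, gives
\begin{equation}\label{dims}
\begin{aligned}
\dim\Ker(T_{\la-\om})&=\max\{k_q-k_\la^--k_\la^0,\,0\},\\
\codim\overline{\Ran(T_{\la-\om})}&=\max\{k_\la^--k_q,\,0\}.
\end{aligned}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T:main1}]
By \eqref{dims} and Theorem \ref{T:operator}(iii), the operator $T_{\la-\om}$ is Fredholm exactly when $k_\la^0=0$, that is, when $\la\notin\om(\BT)$. In that case its range is closed, and \eqref{dims} shows that its index is $k_q-k_\la^-$. It also shows that $T_{\la-\om}$ is not injective if the index is positive, injective with non-dense range if the index is negative, and bijective if the index is zero. In the last case the inverse is bounded by the closed graph theorem.

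If $\la\notin\om(\BT)$ and $\mu$ is close to $\la$, then $|(\mu-\la)q|<|\la q-s|$ on $\BT$. Hence $k_\mu^0=0$, and $k_\mu^-=k_\la^-$ by Rouch\'e's theorem. So the index is locally constant on $\BC\setminus\om(\BT)$, and therefore constant on each component.

Finally, the equations $|z|^2=1$ and $\la q(z)=s(z)$ are polynomial in the real and imaginary parts of $z$ and $\la$. As $s$ and $q$ have no common root, they define the curve of all pairs $(z,\om(z))$ with $z\in\BT$ and $q(z)\ne0$, which projects onto $\om(\BT)$. Moreover, since $\bar z=1/z$ on $\BT$, the functions $\operatorname{Re}\om$ and $\operatorname{Im}\om$ agree on $\BT$ with rational functions of $z$. Any two rational functions of one variable are algebraically dependent, so $F(\operatorname{Re}\om,\operatorname{Im}\om)=0$ on $\BT$, away from the poles, for some nonzero complex polynomial $F$. Thus $\om(\BT)$ lies in the zero set of the nonzero real polynomial $|F|^2$ on $\BR^2$.
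\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main2}]
The preceding proof gives the formula for $\si_{\rm ess}(T_\om)$. It also gives the formula for $\rho(T_\om)$, since a closed bijective operator is Fredholm. The first line of \eqref{dims} gives $\si_{\rm p}(T_\om)$. By the second line, the range of $T_{\la-\om}$ fails to be dense exactly when $k_q<k_\la^-$, and then $T_{\la-\om}$ is injective by the first line. This gives $\si_{\rm r}(T_\om)$. The points outside $\si_{\rm p}(T_\om)\cup\si_{\rm r}(T_\om)$ are those with $k_\la^-\le k_q\le k_\la^-+k_\la^0$. Among them, the ones with $k_\la^0=0$ form $\rho(T_\om)$, so the ones with $k_\la^0>0$ form $\si_{\rm c}(T_\om)$.
\end{proof}

\section{The essential spectrum need not be an algebraic set}\label{S:Example}

The symbol below is taken from \cite[Example 5.1]{GtHJR2}. It shows that ``algebraic curve'' in Theorem \ref{T:main1} cannot be strengthened to ``zero set of a real polynomial''.

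\begin{example}\label{E:halflines}
Let $\om(z)=z/(z^2+1)$. Since $\om(e^{i\theta})=1/(2\cos\theta)$, we have
\[
\si_{\rm ess}(T_\om)=\om(\BT)=(-\infty,-\tfrac12]\cup[\tfrac12,\infty).
\]
(The endpoints are printed as $\pm1$ in the arXiv version of \cite{GtHJR2}.) A polynomial in $\operatorname{Re}\la$ and $\operatorname{Im}\la$ that vanishes on this set vanishes on the whole real axis.

Here $k_q=2$, and for $\la\neq0$ the two roots of $\la q-s=\la z^2-z+\la$ have product $1$. Hence $(k_\la^-,k_\la^0)=(0,2)$ for $\la\in\om(\BT)$, and $(k_\la^-,k_\la^0)=(1,0)$ for all other $\la$, including $\la=0$. By Theorem \ref{T:main2} and \eqref{dims}, the two half lines form the continuous spectrum, and every other point of $\BC$ is an eigenvalue with a one-dimensional eigenspace.
\end{example}

\end{document}
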